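\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\T}{\mathcal T}
\newcommand{\M}{\mathcal M}
\newcommand{\HH}{\mathbb H}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Sp}{\mathbb S}
\newcommand{\wS}{\widetilde S}
\newcommand{\PSL}{\mathrm{PSL}(2,\mathbb C)}
\DeclareMathOperator{\mcg}{MCG}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\core}{core}
\DeclareMathOperator{\bary}{bar}
\DeclareMathOperator{\tr}{tr}

\title[Uniform Asymptotics of Convex Core Volumes]{Uniform Asymptotics of Convex Core Volumes for Surfaces of Finite Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

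\begin{document}
\begin{abstract}
Let $\psi$ be an arbitrary mapping class of a hyperbolic surface $S$ of finite type.
We prove that the convex core volume of $Q(\psi^{-n}X,\psi^nX)$ stays within a bounded distance of $2n$ times the volume of the mapping torus of $\psi$.
For a suitable $X$, the bound is $700|\chi(S)|$, regardless of $\psi$.
If $\psi$ is pseudo-Anosov, the difference converges as $n\to\infty$.
The main tool is a triangle inequality for convex core volumes, with an additive error that is linear in $|\chi(S)|$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $S$ be a connected oriented surface of finite type with $\chi(S)<0$.
Simultaneous uniformization assigns a quasi-Fuchsian manifold $Q(X,Y)$ to each pair of points of the Teichm\"uller space $\T(S)$.
Its convex core has finite volume, and we write
\[
V(X,Y):=\Vol(\core(Q(X,Y))).
\]

A mapping class $\psi\in\mcg(S)$ gives both a sequence $Q_n:=Q(\psi^{-n}X,\psi^nX)$ and a mapping torus $M_\psi$.
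When $\psi$ is pseudo-Anosov, $M_\psi$ is hyperbolic and its infinite cyclic cover is the limit of $Q_n$ \cite{Thu98,McM96}.
It is therefore natural to compare $\Vol(\core(Q_n))=V(X,\psi^{2n}X)$ with $2n\Vol(M_\psi)$.
For a general $\psi$, we let $\Vol(M_\psi)$ be the total volume of the hyperbolic pieces of $M_\psi$.

In this paper, we make this comparison for all surfaces and all mapping classes, with an explicit error.

\begin{thm}\label{thm:main}
For every $\psi\in\mcg(S)$ there exists $X_\psi\in\T(S)$ such that, for all $X,Y\in\T(S)$ and all $n\ge0$,
\[
\bigl|V(X,\psi^nY)-n\Vol(M_\psi)\bigr|\le V(X,X_\psi)+V(Y,X_\psi)+700|\chi(S)|.
\]
In particular, for every $X\in\T(S)$,
\begin{equation}\label{eq:O1}
\bigl|\Vol(\core(Q_n))-2n\Vol(M_\psi)\bigr|=O(1),
\end{equation}
and for $X=X_\psi$ the left-hand side is at most $700|\chi(S)|$.
\end{thm}

For pseudo-Anosov maps, the bounded error has a limit, to which the two ends contribute separately.

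\begin{thm}\label{thm:limit}
Let $\psi\in\mcg(S)$ be pseudo-Anosov. There exist functions $c_\pm\colon\T(S)\to\R$ such that, for all $X,Y\in\T(S)$,
\[
V(X,\psi^nY)=n\Vol(M_\psi)+c_-(X)+c_+(Y)+o(1)\qquad(n\to\infty).
\]
\end{thm}

The estimate \eqref{eq:O1} is due to Kojima--McShane \cite{KM18} and Brock--Bromberg \cite{BB16} for pseudo-Anosov maps of closed surfaces. Their proofs use geometric inflexibility.
Masai and Matsuda \cite{MM26a} proved it for pseudo-Anosov maps of the once-punctured torus and the four-punctured sphere, using Gu\'eritaud's triangulations.
To our knowledge, these were the only known cases; see \cite[Theorem 2.3]{MM26b}.
In these results the bound is allowed to depend on $\psi$ and is not explicit, and convergence of the error is not asserted.
Brock's theorems \cite{Bro03a,Bro03b} are uniform in $\psi$, but they compare the two volumes, through the Weil--Petersson metric, only up to multiplicative constants.
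Thus Theorems~\ref{thm:main} and~\ref{thm:limit} strengthen the known statements for closed surfaces as well.

We use neither inflexibility nor triangulations. The central observation is that $V$ satisfies the triangle inequality up to an additive constant.

\begin{thm}\label{thm:triangle}
For all $X_0,\dots,X_p\in\T(S)$,
\[
V(X_0,X_p)\le\sum_{i=1}^pV(X_{i-1},X_i)+75(p+1)|\chi(S)|.
\]
\end{thm}

The proof is based on the method of Besson--Courtois--Gallot \cite{BCG95}.
They embed $\HH^3$ in a Hilbert sphere, calibrate the image using the barycenter of Douady--Earle \cite{DE86}, and map other manifolds to the sphere by exponential kernels; see also Song \cite{Son22}.
The barycenter method has been applied to convex cores by Storm \cite{Sto07}, and to the volumes of random mapping tori by Viaggi \cite{Via21}.
Measuring the convex core by the degree of a homotopy goes back at least to \cite{Bro03a}.
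What we add is a treatment of the boundary terms.
In the Hilbert sphere, any two equivariant surfaces can be joined at a cost in volume that is bounded by their energies, however far apart they are in $\HH^3$.
The surfaces that we need have energy at most a universal multiple of $|\chi(S)|$, whether or not there are cusps or short geodesics.

\section{Preliminaries}

\subsection{Notations}
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{r@{\quad:\quad}p{9cm}}
$\Gamma$, $\wS$ & The fundamental group and the universal cover of $S$.\\
$A$ & The hyperbolic area $2\pi|\chi(S)|$.\\
$c_0$ & The constant $\sqrt3\,\pi/4$. Note that $c_0A<8.55|\chi(S)|$.\\
$r_\pm$ & The retractions to the boundary of the convex core.\\
$\Sp_+$, $\omega$ & The positive part of the Hilbert sphere, and its $3$-form.\\
$E_X(u)$ & The energy of $u$ with respect to $X$.\\
$\vol(u,v)$ & The signed volume between $u$ and $v$.
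\end{tabular}
\end{center}

\subsection{Teichm\"uller space and the mapping class group}
Fix a complete hyperbolic metric of finite area on $S$. Lipschitz conditions refer to this metric unless another one is named.
Let $\M(S)$ be the set of pairs $(X,\iota)$, where $\iota\colon S\to X$ is an orientation-preserving bi-Lipschitz homeomorphism onto a hyperbolic surface.
We omit $\iota$ and regard $X$ as a metric on $S$.
Every point of $\T(S)$ has a representative in $\M(S)$, which we denote by the same letter.

We represent a mapping class $\psi$ by a diffeomorphism that is isometric near the punctures, and set $\psi(X,\iota):=(X,\iota\circ\psi^{-1})$.
A lift $\tilde\psi$ to $\wS$ defines the automorphism $\psi_*(\gamma):=\tilde\psi\gamma\tilde\psi^{-1}$ of $\Gamma$.
The function $V$ is symmetric, vanishes on the diagonal, and satisfies $V(\psi X,\psi Y)=V(X,Y)$.

We use the Nielsen--Thurston classification \cite{FM12}. A periodic class fixes a point of $\T(S)$, and $\Vol(M_\psi)=0$ for such a class.
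If $\psi$ is neither periodic nor pseudo-Anosov, it preserves a multicurve $\mathcal C$ such that the first return map $\varphi$ to each component of $S\setminus\mathcal C$ is periodic or pseudo-Anosov.
Here the components are regarded as punctured surfaces.
In this case $\Vol(M_\psi)=\sum\Vol(M_\varphi)$, with one term for each $\psi$-orbit of components.

\subsection{Quasi-Fuchsian groups}
For a closed set $K\subset\hat{\mathbb C}$ with at least two points, let $r_K\colon\hat{\mathbb C}\setminus K\to\HH^3$ be the nearest point retraction to the convex hull of $K$ \cite{EM87}. We need two properties.
\begin{itemize}
\item[(R1)] The point $r_K(z)$ is continuous in $(K,z)$, for the Hausdorff topology on closed sets. It depends on $K$ only through the component of $\hat{\mathbb C}\setminus K$ containing $z$.
\item[(R2)] On a simply connected component of $\hat{\mathbb C}\setminus K$, the map $r_K$ is $2$-Lipschitz for the Poincar\'e metric (Epstein--Marden--Markovic \cite{EMM04}).
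\end{itemize}
Let $X,Y\in\M(S)$. The two components of the domain of discontinuity of $Q(X,Y)$ are identified with the universal covers of $X$ and $Y$.
The retraction thus gives equivariant maps $r_-,r_+\colon\wS\to\HH^3$, which are $2$-Lipschitz for $X$ and $Y$, respectively.
They descend to proper maps of degree one onto the two sides of the convex core.
Our orientation convention is that $Q(X,Y)=S\times\R$, with $X$ at the negative end.

\subsection{Mapping tori}
Let $\psi$ be pseudo-Anosov. The infinite cyclic cover of $M_\psi$ is $\HH^3/\rho_\infty(\Gamma)$ for a discrete faithful representation $\rho_\infty$.
Its deck group is generated by an element $\tau\in\PSL$ with $\tau\rho_\infty(\gamma)\tau^{-1}=\rho_\infty(\psi_*\gamma)$.

\begin{thm}\label{thm:minimal}
The fiber of $M_\psi$ is isotopic to a properly embedded minimal surface of total curvature $2\pi\chi(S)$.
\end{thm}

This holds because the fiber is incompressible and non-separating.
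For closed $S$, it follows from Schoen--Yau \cite{SY79} and Freedman--Hass--Scott \cite{FHS83}.
In the cusped case, existence is due to Ruberman \cite{Rub87}, and the total curvature formula to Collin--Hauswirth--Rosenberg. Both statements are given in \cite[Section 1]{CHMR17}.

The next theorem is needed only for Theorem~\ref{thm:limit}.

\begin{thm}[Thurston \cite{Thu98}, McMullen {\cite[Chapter 3]{McM96}}]\label{thm:double}
Let $X,Y\in\T(S)$, and let $\rho_{a,b}$ be the holonomy of $Q(\psi^{-a}X,\psi^bY)$.
\begin{enumerate}
\item After conjugation, $\rho_{a,b}$ converges strongly to $\rho_\infty$ as $a,b\to\infty$.
\item For fixed $a$, the sequence $\rho_{a,b}$ converges as $b\to\infty$ in the closure of the Bers slice of $\psi^{-a}X$, and the limit does not depend on $Y$. The same holds with the two ends exchanged.
\end{enumerate}
\end{thm}

The uniqueness of these limits is also an instance of the ending lamination theorem \cite{BCM12}.
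Convergence in the closure of a Bers slice means that the normalized Riemann maps on the fixed side converge locally uniformly to a univalent map.

\subsection{The calibration of Besson--Courtois--Gallot}
Fix $o\in\HH^3$. Let $d\xi$ be the visual probability measure on $S^2=\partial\HH^3$ seen from $o$, and let $B_\xi$ be the Busemann function with $B_\xi(o)=0$.
The visual measure seen from $y$ is $e^{-2B_\xi(y)}d\xi$.
The group $\PSL$ acts orthogonally on the real Hilbert space $L^2(S^2)$ by
\[
(gu)(\xi):=e^{-B_\xi(go)}u(g^{-1}\xi).
\]
Set
\[
\Sp:=\{u\in L^2(S^2)\mid\|u\|^2=3\},\qquad\Sp_+:=\{u\in\Sp\mid u\ge0\}.
\]
The map $y\mapsto\sqrt3\,e^{-B_\xi(y)}$ from $\HH^3$ to $\Sp_+$ is equivariant and injective.
It preserves the length of tangent vectors, since the visual average of $dB_\xi(w)^2$ is $|w|^2/3$.
\emph{We use it to regard $\HH^3$ as a subset of $\Sp_+$.}

For $u\in\Sp$, the measure $u^2d\xi$ has no atoms. Hence the function $y\mapsto\int B_\xi(y)u^2d\xi$ is proper and has positive definite Hessian.
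Its minimum point is the barycenter $\bary(u)$.
The map $\bary\colon\Sp\to\HH^3$ is equivariant, is smooth by the implicit function theorem, and is the identity on $\HH^3$.
Let $\omega$ be the pullback of the hyperbolic volume form by $\bary$. It is a closed invariant $3$-form on $\Sp$ that extends the volume form.

\begin{thm}[Besson--Courtois--Gallot \cite{BCG95}]\label{thm:BCG}
For orthonormal tangent vectors $e_1,e_2,e_3$ of $\Sp$, we have $|\omega(e_1,e_2,e_3)|\le1$.
\end{thm}

\begin{proof}
We recall the proof in order to check the normalization.
At $y=\bary(u)$, set $H:=\frac13\int dB_\xi\otimes dB_\xi\,u^2d\xi$. It is positive definite and has trace one.
We differentiate the equation $\int dB_\xi\,u^2d\xi=0$, using $\operatorname{Hess}B_\xi=I-dB_\xi\otimes dB_\xi$. For $w\in T_y\HH^3$, this gives
\[
3\,|\langle(I-H)\,d\bary(\dot u),w\rangle|=2\Bigl|\int dB_\xi(w)\,u\dot u\,d\xi\Bigr|\le2\sqrt3\,\langle Hw,w\rangle^{1/2}\|\dot u\|.
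\]
Therefore
\[
|\omega(e_1,e_2,e_3)|\le\frac8{3\sqrt3}\cdot\frac{\sqrt{\det H}}{\det(I-H)}.
\]
If $a,b,c$ are the eigenvalues of $H$, then $a+b+c=1$, and so
\[
\det(I-H)=(ab+bc+ca)-abc\ge\tfrac89(ab+bc+ca)\ge\tfrac89\sqrt{3abc}.\qedhere
\]
\end{proof}

A locally Lipschitz map $U$ from a manifold to $\Sp$ is differentiable almost everywhere. We write $G_U$ for the pullback of the Hilbert metric.
In dimension three, Theorem~\ref{thm:BCG} says that $|U^*\omega|$ is at most the volume density of $G_U$.

\section{The volume between two equivariant surfaces}\label{sec:volume}

\subsection*{Strategy of the proof}
For each representation of $\Gamma$, we define an additive signed volume between equivariant surfaces in $\Sp_+$.
Suppose that two surfaces enclose a region $W$ in a hyperbolic manifold.
We show that no other representation can enclose more volume than $\Vol(W)$, up to the energies of the surfaces involved.
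Consequently, the supremum over all representations is a pseudo-distance $D$ that nearly computes $\Vol(W)$.
Taking $W$ to be a convex core shows that $D$ is close to $V$.
Taking $W$ to be $n$ periods of the cyclic cover of $M_\psi$ shows that $D(X_\psi,\psi^nX_\psi)$ is close to $n\Vol(M_\psi)$.

\subsection{Joins and signed volume}
For $u,v\in\Sp_+$ and $\theta\in[0,\pi/2]$, define the \emph{join}
\[
u\star_\theta v:=(u^2\cos^2\theta+v^2\sin^2\theta)^{1/2}\in\Sp_+.
\]
It commutes with the action of $\PSL$, and $u\star_\theta u=u$.
If $u$, $v$ and $\theta$ are locally Lipschitz maps on a manifold, then so is $u\star_\theta v$, and
\begin{equation}\label{eq:join}
G_{u\star_\theta v}\le\cos^2\theta\,G_u+\sin^2\theta\,G_v+3\,d\theta^2.
\end{equation}
Indeed, since $\langle u,du\rangle=\langle v,dv\rangle=0$, the right-hand side is the metric pulled back by the map $(u\cos\theta,v\sin\theta)$ into $L^2\oplus L^2$.
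The join is the composition of this map with the pointwise Euclidean norm $L^2\oplus L^2\to L^2$, which is $1$-Lipschitz.

\begin{defi}
Let $\rho\colon\Gamma\to\PSL$ be any representation. A \emph{$\rho$-surface} is a $\rho$-equivariant Lipschitz map $u\colon\wS\to\Sp_+$.
Its energy density and energy with respect to $X\in\M(S)$ are
\[
e_X(u):=\tfrac12(\tr_XG_u)\,dA_X,\qquad E_X(u):=\int_Se_X(u).
\]
Let $\delta$ be the distance in $S$ from a base point, and let $P$ be a compact interval or rectangle.
A $\rho$-equivariant map $\wS\times P\to\Sp_+$ is \emph{tame} if it is locally Lipschitz, with local Lipschitz constant $O(1+\delta)$.
\end{defi}

The energy density is conformally invariant. If $u$ is $L$-Lipschitz for $X$, then $E_X(u)\le L^2A$.
For a tame map $U$, the form $U^*\omega$ descends to $S\times P$. It is integrable, because area decays exponentially in the cusps.

\begin{lem}\label{lem:vol}
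Let $u,v,w$ be $\rho$-surfaces. The number
\[
\vol(u,v):=\int_{S\times[0,1]}U^*\omega
\]
is the same for all tame homotopies $U$ from $u$ to $v$. It satisfies $\vol(u,w)=\vol(u,v)+\vol(v,w)$, and for every $X\in\M(S)$,
\begin{equation}\label{eq:energy}
|\vol(u,v)|\le c_0\bigl(E_X(u)+E_X(v)\bigr).
\end{equation}
\end{lem}

\begin{proof}
The join $u\star_\theta v$ is a tame homotopy from $u$ to $v$.
Given two tame homotopies $U$ and $U'$, consider the tame map $U\star_\theta U'$ on $\wS\times[0,1]\times[0,\pi/2]$.
Truncate $S$ along horocycles of length $e^{-R}$, and apply Stokes' theorem for Lipschitz maps to the closed form $\omega$.
The two faces over the endpoints of $[0,1]$ contribute nothing, since the map is independent of $\theta$ there.
The faces over the horocycles contribute $O(R^3e^{-R})$.
Letting $R\to\infty$, we obtain $\int U^*\omega=\int U'^*\omega$.
Additivity follows by concatenating homotopies.

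Let $\eta(u,v)$ be the $2$-form obtained by integrating $(u\star_\theta v)^*\omega$ over $\theta$, so that $\vol(u,v)=\int_S\eta(u,v)$.
A nonnegative form $G$ in two variables satisfies $\sqrt{\det G}\le\frac12\tr G$. Hence Theorem~\ref{thm:BCG} and \eqref{eq:join} give
\begin{equation}\label{eq:eta}
|\eta(u,v)|\le\sqrt3\int_0^{\pi/2}\bigl(\cos^2\theta\,e_X(u)+\sin^2\theta\,e_X(v)\bigr)d\theta=c_0\bigl(e_X(u)+e_X(v)\bigr).
\end{equation}
Integration over $S$ proves \eqref{eq:energy}.
\end{proof}

The signed volume does not change if both surfaces are composed with an element of $\PSL$, or precomposed with a lift $\tilde\psi$.
The form $\eta(u,v)$ is defined locally, without reference to $\rho$, and it has the following continuity property.

\begin{lem}\label{lem:cont}
Let $u_k,v_k\colon\HH^2\to\Sp_+$ be uniformly Lipschitz on each compact set, and suppose that they converge pointwise to $u,v$.
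Then $\int_B\eta(u_k,v_k)\to\int_B\eta(u,v)$ for every bounded Borel set $B$.
If, moreover, $u_k$ and $v_k$ are $\rho_k$-surfaces with a common Lipschitz constant and $\rho_k\to\rho$, then $\vol(u_k,v_k)\to\vol(u,v)$.
\end{lem}

\begin{proof}
The maps $\bary(u_k\star_\theta v_k)$ from $\HH^2\times[0,\pi/2]$ to $\HH^3$ converge locally uniformly, with locally bounded Lipschitz constants.
By the weak continuity of Jacobian determinants, their Jacobians converge weak-$*$ in $L^\infty$ on bounded sets. This is the first claim.
For the second, \eqref{eq:eta} shows that the contribution of a small neighborhood of the punctures is uniformly small.
\end{proof}

\subsection{Changing the representation}
The following is the exponential kernel construction of \cite{BCG95}.

\begin{lem}\label{lem:kernel}
Let $\Gamma$ act freely and properly discontinuously by isometries on $\HH^d$, where $d=2$ or $3$, and let $\rho\colon\Gamma\to\PSL$ be any representation.
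Suppose that $s^2>3/8$ if $d=2$, and that $s>1$ if $d=3$.
Then there is a $\rho$-equivariant $s$-Lipschitz map $\kappa\colon\HH^d\to\Sp_+$.
\end{lem}

\begin{proof}
Put $p:=s\sqrt{d/3}$. Then $2p>d-1$, so $k_x(y):=c\,e^{-p\operatorname{dist}(x,y)}$ is a unit vector of $L^2(\HH^d)$ for a suitable constant $c$.
By rotational symmetry, the derivative of $k_x$ along a unit vector at $x$ has squared norm $p^2/d=s^2/3$.
Thus $x\mapsto k_x$ is $(s/\sqrt3)$-Lipschitz.

Choose an equivariant map $y\mapsto\phi_y$ from $\HH^d$ to $\Sp_+$ that is constant on a Borel fundamental domain, and set
\[
\kappa(x)(\xi):=\Bigl(\int_{\HH^d}k_x(y)^2\phi_y(\xi)^2\,dy\Bigr)^{1/2}.
\]
This map is equivariant and takes values in $\Sp_+$. The triangle inequality in $L^2(\HH^d)$ gives
\[
\|\kappa(x)-\kappa(x')\|^2\le\iint\bigl(k_x(y)-k_{x'}(y)\bigr)^2\phi_y(\xi)^2\,dy\,d\xi=3\|k_x-k_{x'}\|^2.\qedhere
\]
\end{proof}

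Now let $\rho_0$ be discrete and faithful, and set $N:=\HH^3/\rho_0(\Gamma)$.
Let $f_0,f_1\colon\wS\to\HH^3$ be $\rho_0$-equivariant Lipschitz maps, and let $h$ be the geodesic homotopy between them.
The maps $h_t$ are uniformly Lipschitz by convexity of the distance, and the tracks of $h$ have length $O(1+\delta)$. Hence $h$ is tame.
The induced map $S\times[0,1]\to N$ is proper, because short peripheral loops are sent to short essential loops.
Its degree $\deg h$ is therefore defined off the images of $f_0$ and $f_1$.
By the area formula, $\deg h$ is integrable and
\begin{equation}\label{eq:degree}
\int_{S\times[0,1]}h^*(J\,d\!\Vol)=\int_NJ\deg h\;d\!\Vol
\end{equation}
for every bounded Borel function $J$ on $N$.

\begin{defi}
We say that $f_0$ and $f_1$ \emph{cobound} $W\subset N$ if $\deg h=1_W$ almost everywhere, or $\deg h=-1_W$ almost everywhere.
In this case $|\vol(f_0,f_1)|=\Vol(W)$.
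\end{defi}

\begin{lem}\label{lem:cobound}
\begin{enumerate}
\item The maps $r_-$ and $r_+$ cobound the convex core of $Q(X,Y)$, and $\vol(r_-,r_+)=V(X,Y)$.
\item Suppose that $f_0$ and $f_1$ induce homeomorphisms onto disjoint smooth surfaces in $N$, each of which cuts $N$ into two parts of infinite volume. Then they cobound the region between these surfaces.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), the homotopy stays in the convex core. If the core has interior, the degree there equals the degree on a boundary component, which is one.
In (2), the degree is constant on each of the three complementary regions, and it jumps by $\pm1$ across each surface.
It vanishes on the two outer regions, since it is integrable.
\end{proof}

\begin{prop}[Volume comparison]\label{prop:compare}
Suppose that $f_0$ and $f_1$ cobound $W\subset N$, and let $\rho$ be any representation.
\begin{enumerate}
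\item If $\kappa\colon\HH^3\to\Sp_+$ is $s$-Lipschitz and intertwines $\rho_0$ with $\rho$, then
\[
|\vol(\kappa f_0,\kappa f_1)|\le s^3\Vol(W).
\]
\item For all $\rho$-surfaces $u_0,u_1$ and all $X_0,X_1\in\M(S)$,
\[
|\vol(u_0,u_1)|\le\Vol(W)+c_0\sum_{i=0,1}\bigl(E_{X_i}(f_i)+E_{X_i}(u_i)\bigr).
\]
\end{enumerate}
\end{prop}

\begin{proof}
By Theorem~\ref{thm:BCG}, $\kappa^*\omega=J\,d\!\Vol$ for a Borel function $J$ on $N$ with $|J|\le s^3$.
The homotopy $\kappa h$ is tame, and $(\kappa h)^*\omega=h^*(J\,d\!\Vol)$ almost everywhere.
Indeed, both sides vanish where $dh$ is singular, and the chain rule applies at almost every other point by the area formula.
Now (1) follows from \eqref{eq:degree}.

For (2), take $\kappa$ from Lemma~\ref{lem:kernel} and write
\[
\vol(u_0,u_1)=\vol(u_0,\kappa f_0)+\vol(\kappa f_0,\kappa f_1)+\vol(\kappa f_1,u_1).
\]
Apply (1) to the middle term and \eqref{eq:energy} to the other two, noting that $E_{X_i}(\kappa f_i)\le s^2E_{X_i}(f_i)$. Then let $s\to1$.
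\end{proof}

\subsection{The triangle inequality}
For each $X\in\M(S)$ and each representation $\rho$, use Lemma~\ref{lem:kernel} to choose a $\rho$-surface $\sigma_X^\rho$ that is $\sqrt{0.38}$-Lipschitz for $X$.
Then $E_X(\sigma_X^\rho)\le0.38A$. Define
\[
D(X,Y):=\sup_\rho|\vol(\sigma_X^\rho,\sigma_Y^\rho)|.
\]
By additivity, $D$ satisfies the triangle inequality on $\M(S)$.

\begin{prop}\label{prop:D}
If $f_0$ and $f_1$ cobound $W$, then for all $X_0,X_1\in\M(S)$,
\[
|D(X_0,X_1)-\Vol(W)|\le c_0\bigl(E_{X_0}(f_0)+E_{X_1}(f_1)+0.76A\bigr).
\]
\end{prop}

\begin{proof}
The upper bound for $D$ is Proposition~\ref{prop:compare}(2).
For the lower bound, take $\rho=\rho_0$. We have $|\vol(f_0,f_1)|=\Vol(W)$, and \eqref{eq:energy} bounds the change in volume when each $f_i$ is replaced by $\sigma_{X_i}^{\rho_0}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
By (R2), the retractions of $Q(X,Y)$ satisfy $E_X(r_-)\le4A$ and $E_Y(r_+)\le4A$.
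Lemma~\ref{lem:cobound}(1) and Proposition~\ref{prop:D} give
\begin{equation}\label{eq:DV}
|D(X,Y)-V(X,Y)|\le8.76\,c_0A<75|\chi(S)|.
\end{equation}
Apply this to each of the $p+1$ terms of the inequality $D(X_0,X_p)\le\sum_iD(X_{i-1},X_i)$.
\end{proof}

\section{Bounding the Convex Core Volume}

Theorem~\ref{thm:main} will follow from Theorem~\ref{thm:triangle} once we have found good base points. We begin with the irreducible building blocks.

\subsection{Periodic and pseudo-Anosov classes}

\begin{prop}\label{prop:pA}
If $\psi$ is periodic or pseudo-Anosov, there exists $X_\psi\in\T(S)$ such that, for all $n\ge0$,
\[
|V(X_\psi,\psi^nX_\psi)-n\Vol(M_\psi)|\le99|\chi(S)|.
\]
\end{prop}

\begin{proof}
If $\psi$ is periodic, take a fixed point. Suppose that $\psi$ is pseudo-Anosov and $n\ge1$, and consider the minimal fiber of Theorem~\ref{thm:minimal}.
Its induced metric is complete, and has curvature at most $-1$ by the Gauss equation.
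It therefore has finite area, and its ends are conformally punctures.
Let $X_\psi$ be its conformal structure.
By the Ahlfors--Schwarz lemma, the fiber lifts to a $\rho_\infty$-equivariant map $f_0\colon\wS\to\HH^3$ that is $1$-Lipschitz for $X_\psi$.

The map $f_1:=\tau^nf_0\tilde\psi^{-n}$ is also $\rho_\infty$-equivariant, and it is $1$-Lipschitz for $\psi^nX_\psi$.
Since the fiber is embedded in $M_\psi$, these maps parametrize disjoint surfaces in the infinite cyclic cover, with exactly $n$ fundamental domains of $\tau$ between them.
By Lemma~\ref{lem:cobound}(2) and Proposition~\ref{prop:D},
\[
|D(X_\psi,\psi^nX_\psi)-n\Vol(M_\psi)|\le2.76\,c_0A<24|\chi(S)|.
\]
Together with \eqref{eq:DV}, this proves the proposition.
\end{proof}

\subsection{Reducible classes}
Let $\mathcal C$ be a multicurve, and let $Z$ be a marked conformal structure of finite type on $S\setminus\mathcal C$.
For two such structures, let $V(Z,Z')$ be the sum of the convex core volumes over the components.
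Thrice-punctured spheres contribute zero.

Choose disjoint conformal half-cylinders $\R/\Z\times[0,\infty)$ around the punctures of $Z$ that come from $\mathcal C$.
Cut them at height $k$, and glue them in pairs by $(x,k)\sim(-x,k)$.
The result is a surface $X_k$ containing a cylinder $\R/\Z\times[-k,k]$ for each curve of $\mathcal C$.
We mark $X_1$ compatibly with $Z$, and mark $X_k$ by stretching these cylinders lengthwise.
The hyperbolic metrics of $X_k$ converge to that of $Z$ on compact subsets of $Z$; see \cite{Wol90}.

\begin{lem}\label{lem:stretch}
If $k$ is sufficiently large, then $V(X_k,X_l)\le75|\chi(S)|$ for all $l\ge k$.
\end{lem}

\begin{proof}
Let $\rho$ be the holonomy of $Q(X_k,X_l)$, and set $\sigma:=\sigma^\rho_{X_l}$ and $j:=k/3$.
We modify $\sigma$ so that it has small energy for both surfaces.

By the Schwarz lemma, the hyperbolic metric of $X_l$ has density at most $\pi/(2(l-|t|))$ at the point $(x,t)$ of a cylinder.
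Hence $\sigma(\cdot,0)$ is $O(1/l)$-Lipschitz in $x$, and $\sigma(\cdot,\pm(l-j))$ is $O(1/j)$-Lipschitz in $x$.
On each lift of each cylinder, set
\[
u(x,t):=\begin{cases}
\sigma(x,0)&(|t|\le l-2j),\\
\sigma(x,0)\star_{\theta(t)}\sigma(x,\pm(l-j))&(l-2j\le\pm t\le l-j),
\end{cases}
\]
where $\theta$ increases linearly in $|t|$ from $0$ to $\pi/2$. Elsewhere, set $u:=\sigma$.
Then $u$ is a $\rho$-surface. Computing in the flat metric and using \eqref{eq:join}, we see that the modified part has energy $O(1/l)+O(1/j)$. Thus
\[
E_{X_l}(u)\le0.38A+O(1/k).
\]

We obtain $X_k$ from $X_l$ by shrinking each central part $|t|\le l-2j$ to length $2j$.
Since $u$ is independent of $t$ there, $E_{X_k}(u)\le E_{X_l}(u)$ for this representative of $X_k$.
By Lemmas~\ref{lem:vol} and~\ref{lem:cobound},
\[
V(X_k,X_l)=\vol(r_-,u)+\vol(u,r_+)\le c_0\bigl(8.76A+O(1/k)\bigr).
\]
This is less than $75|\chi(S)|$ for large $k$.
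\end{proof}

\begin{lem}\label{lem:pinch}
If $\varphi\in\mcg(S)$ preserves $\mathcal C$, then $V(X_k,\varphi X_k)\to V(Z,\varphi Z)$ as $k\to\infty$.
\end{lem}

\begin{proof}
Represent the class induced by $\varphi^{-1}$ on $Z$ by a diffeomorphism $F$ that permutes the half-cylinders and preserves their coordinates.
We require the same for a choice of half-cylinders around the original punctures of $S$.
Then $F$ descends to $X_k$. The resulting mapping class differs from $\varphi^{-1}$ by a multitwist about $\mathcal C$ that is independent of $k$.
We correct it by affine shears of the cylinders, which have slope $O(1/k)$.
This gives representatives $F_k\colon X_k\to X_k$ of $\varphi^{-1}$ that are $K$-quasiconformal, with $K$ independent of $k$.
On each compact subset of $Z$, they are uniformly Lipschitz for the hyperbolic metrics, and their Beltrami coefficients converge to that of $F$.

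Fix a component $Z_0$ of $Z$, and choose uniformizations $\HH^2\to X_k$ converging to a uniformization of $Z_0$.
Let $w_k$ be the quasiconformal map of $\hat{\mathbb C}$ fixing $0,1,\infty$ whose Beltrami coefficient is the lift of that of $F_k$ on the upper half-plane, and is zero on the lower half-plane.
It conjugates the Fuchsian group of $X_k$ to the group of $Q(X_k,\varphi X_k)$, whose retractions are
\[
r_-^k(z)=r_{w_k(\hat\R)}(w_k(\bar z)),\qquad r_+^k(z)=r_{w_k(\hat\R)}(w_k(z)).
\]
The Beltrami coefficients are uniformly bounded away from one and converge almost everywhere.
Hence $w_k$ converges uniformly to the corresponding map for the pair $(Z,\varphi Z)$ on the component $Z_0$.
By (R1) the retractions converge, and by (R2) they are uniformly Lipschitz on compact sets.
By Lemma~\ref{lem:cont}, the integral of $\eta(r_-^k,r_+^k)$ over any compact set $B\subset Z$ converges to the corresponding integral for $(Z,\varphi Z)$.

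It remains to control the rest of $X_k$. Let $B$ be obtained by truncating all the half-cylinders at a common large height, so that $F_k(B)=B$ for large $k$.
By \eqref{eq:eta}, (R2) and quasiconformality,
\[
\int_{X_k\setminus B}|\eta(r_-^k,r_+^k)|\le c_0(4+4K)\operatorname{Area}(X_k\setminus B).
\]
Since $X_k$ and $Z$ have the same total area, $\operatorname{Area}(X_k\setminus B)\to\operatorname{Area}(Z\setminus B)$, and the latter can be made arbitrarily small.
The lemma now follows from Lemma~\ref{lem:cobound}(1).
\end{proof}

\begin{prop}\label{prop:reducible}
Suppose that $\psi$ is neither periodic nor pseudo-Anosov. Then $\mathcal C$ and $Z$ can be chosen so that, for all $n\ge0$,
\[
\Bigl|\lim_{l\to\infty}V(X_l,\psi^nX_l)-n\Vol(M_\psi)\Bigr|\le99|\chi(S)|.
\]
\end{prop}

\begin{proof}
Take $\mathcal C$ from the Nielsen--Thurston classification.
Let $S_0,\psi S_0,\dots,\psi^{p-1}S_0$ be an orbit of components, with first return map $\varphi:=\psi^p|_{S_0}$.
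Let $Z_0\in\T(S_0)$ be the point given by Proposition~\ref{prop:pA} for $\varphi$, and give $\psi^iS_0$ the structure $\psi^iZ_0$ for $0\le i<p$.
Doing this for every orbit defines $Z$.

The contribution of the orbit of $S_0$ to $V(Z,\psi^nZ)$ is
\[
\sum_{i=0}^{p-1}V(Z_0,\varphi^{q_i}Z_0),\qquad q_i:=\Bigl\lfloor\frac{n+i}p\Bigr\rfloor.
\]
Since $\sum_iq_i=n$, it differs from $n\Vol(M_\varphi)$ by at most $99p|\chi(S_0)|$.
The Euler characteristics of the components add up to $\chi(S)$. We conclude by summing over the orbits and applying Lemma~\ref{lem:pinch} to $\psi^n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $\psi$ is periodic or pseudo-Anosov, and take $X_\psi$ from Proposition~\ref{prop:pA}.
Theorem~\ref{thm:triangle} with $p=3$, used in both directions, gives
\[
|V(X,\psi^nY)-V(X_\psi,\psi^nX_\psi)|\le V(X,X_\psi)+V(Y,X_\psi)+300|\chi(S)|.
\]
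The theorem follows, with $399$ in place of $700$.

Otherwise, take $Z$ from Proposition~\ref{prop:reducible}, and set $X_\psi:=X_k$ with $k$ as in Lemma~\ref{lem:stretch}.
For $l\ge k$, apply Theorem~\ref{thm:triangle} with $p=5$ to the two chains
\[
X,\ X_k,\ X_l,\ \psi^nX_l,\ \psi^nX_k,\ \psi^nY
\qquad\text{and}\qquad
X_l,\ X_k,\ X,\ \psi^nY,\ \psi^nX_k,\ \psi^nX_l.
\]
We obtain
\[
|V(X,\psi^nY)-V(X_l,\psi^nX_l)|\le V(X,X_\psi)+V(Y,X_\psi)+(150+450)|\chi(S)|.
\]
Letting $l\to\infty$ and using Proposition~\ref{prop:reducible} completes the proof.
\end{proof}

\section{Convergence of the Error}

In this section $\psi$ is pseudo-Anosov, and $v_\psi:=\Vol(M_\psi)$.
The error in Proposition~\ref{prop:compare} comes from performing the join along a single surface.
If the two manifolds are nearly isometric on a long collar, we can spread the join over the collar, and the error becomes small.

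\subsection{Collars}
Set $T(x,t):=(\tilde\psi x,t+1)$. Choose a $\rho_\infty$-equivariant diffeomorphism $\Phi\colon\wS\times\R\to\HH^3$ with $\Phi T=\tau\Phi$.
We take it to be standard in the cusps. This means that over each lift of a fixed cusp neighborhood, in suitable half-plane and half-space coordinates,
\begin{equation}\label{eq:cusp}
\Phi(x+iy,t)=(x+\zeta t,\,y)\in\mathbb C\times\R_{>0},\qquad\zeta\in\mathbb C\setminus\R.
\end{equation}
This is possible because a diffeomorphism of a cusp torus is isotopic to an affine one.
The metric $g:=G_\Phi$ is invariant under $\Gamma$ and $T$, and $S\times[0,1]$ has $g$-volume $v_\psi$.
We write $\Phi_t:=\Phi(\cdot,t)$, and similarly for other maps.

In Appendix~\ref{app:collar}, we construct smooth $\rho$-equivariant maps $\Phi^\rho\colon\wS\times\R\to\HH^3$, for all $\rho$ near $\rho_\infty$ that send peripheral elements to parabolics.
They depend continuously on $\rho$ in the local $C^1$ topology, and $\Phi^{\rho_\infty}=\Phi$.
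Over each lift of a fixed cusp neighborhood, $\Phi^\rho$ is the composition of $\Phi$ with an element of $\PSL$.

We normalize representations near $\rho_\infty$ within their conjugacy classes, by requiring three chosen distinct loxodromic fixed points to agree with those of $\rho_\infty$.
Fix $X$ and $Y$. For large $a$ and $n\ge3a$, set
\[
m:=n-2a,\qquad\rho:=\rho_{a,n-a},\qquad\rho':=\rho_{n-a,a}.
\]
Both representations are near $\rho_\infty$ by Theorem~\ref{thm:double}(1).
They describe the same manifold $Q\cong Q(X,\psi^nY)$ with different markings, so that $\rho=\alpha(\rho'\circ\psi_*^{-m})\alpha^{-1}$ for some $\alpha\in\PSL$.
For an integer $L$ with $0<2L<m$, let $I:=[0,L]\cup[m-L,m]$. Define a $\rho$-equivariant map on $\wS\times I$ by
\[
\Psi:=\begin{cases}\Phi^\rho&\text{on }\wS\times[0,L],\\
\alpha\,\Phi^{\rho'}T^{-m}&\text{on }\wS\times[m-L,m].\end{cases}
\]
Note that $\Psi_0$ and $\Psi_m$ do not depend on $L$.

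\begin{lem}\label{lem:collar}
Fix $L$ and $\lambda>1$. For all sufficiently large $a$ and all $n\ge3a$, the following hold.
\begin{enumerate}
\item We have $\lambda^{-2}g\le G_\Psi\le\lambda^2g$, and the Jacobian of $\Psi$ has constant sign on $\wS\times I$.
\item For distinct $t,t'\in I$, the maps $\Psi_t$ and $\Psi_{t'}$ cobound a region of $Q$.
\end{enumerate}
\end{lem}

This is a consequence of strong convergence, and we prove it in Appendix~\ref{app:collar}.

\subsection{The middle of the convex core}

\begin{prop}\label{prop:middle}
Let $\varepsilon>0$. For all sufficiently large $a$ and all $n\ge3a$,
\[
\bigl|\,|\vol(\Psi_0,\Psi_m)|-mv_\psi\bigr|\le\varepsilon.
\]
\end{prop}

\begin{proof}
Set
\[
\beta(L):=\int_{S\times[0,1]}\Bigl(L^2+\frac{3\pi^2}4|dt|_g^2\Bigr)^{1/2}d\!\Vol_g.
\]
In the coordinates \eqref{eq:cusp}, we have $|dt|_g=O(y)$, and the volume density is $O(y^{-3})$. Hence $|dt|_g$ is integrable over $S\times[0,1]$.
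By dominated convergence, $\beta(L)-Lv_\psi\to0$ as $L\to\infty$.

Let $X_0$ be the reference metric on $S$, and set $C_1:=16c_0E_{X_0}(\Phi_0)$.
Choose first $L$ and then $\lambda\in(1,2)$ so that
\begin{equation}\label{eq:choice}
Lv_\psi>C_1,\qquad2\lambda^3\beta(L)-2\lambda^{-3}Lv_\psi\le\varepsilon.
\end{equation}
Take $a$ large as in Lemma~\ref{lem:collar}.
Let $\Theta:=|\vol(\Psi_0,\Psi_m)|$, and let $W$ be the region cobounded by $\Psi_L$ and $\Psi_{m-L}$.

Let $s>1$, and let $\kappa$ be an $s$-Lipschitz map that intertwines $\rho_\infty$ with $\rho$.
On $\wS\times[0,L]$, consider
\[
U:=\Psi\star_\theta(\kappa\Phi),\qquad\theta:=\frac{\pi t}{2L}.
\]
This is a tame homotopy from $\Psi_0$ to $\kappa\Phi_L$.
By \eqref{eq:join}, we have $G_U\le s^2\lambda^2(g+3\,d\theta^2)$.
The volume of $S\times[0,L]$ for the metric $g+3\,d\theta^2$ is $\beta(L)$. Thus Theorem~\ref{thm:BCG} gives
\[
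|\vol(\Psi_0,\kappa\Phi_L)|\le s^3\lambda^3\beta(L).
\]
The same bound holds for $\vol(\kappa\Phi_{m-L},\Psi_m)$.
By Proposition~\ref{prop:compare}(1), we also have $|\vol(\kappa\Phi_L,\kappa\Phi_{m-L})|\le s^3(m-2L)v_\psi$.
Adding these bounds and letting $s\to1$, we obtain
\begin{equation}\label{eq:upper}
\Theta\le(m-2L)v_\psi+2\lambda^3\beta(L).
\end{equation}
Exchanging the roles of $(\rho_\infty,\Phi)$ and $(\rho,\Psi)$ in this argument gives
\begin{equation}\label{eq:lower}
mv_\psi\le\Vol(W)+2\lambda^3\beta(L).
\end{equation}

Let $b$ be the $G_\Psi$-volume of $S\times I$, so that $2\lambda^{-3}Lv_\psi\le b\le2\lambda^3Lv_\psi$.
By additivity and Lemma~\ref{lem:collar}(1), $\Theta$ equals either $\Vol(W)+b$ or $|\Vol(W)-b|$. We exclude the second possibility.
For an integer $t\in I$, both $\Phi_t$ and $\Psi_t$ have energy at most $4E_{X_0}(\Phi_0)$ with respect to $\psi^tX_0$.
Apply Proposition~\ref{prop:compare}(2) with $(f_0,f_1)=(\Phi_L,\Phi_{m-L})$, and then with $(f_0,f_1)=(\Psi_0,\Psi_m)$. This gives
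\[
\Vol(W)\le(m-2L)v_\psi+C_1,\qquad mv_\psi\le\Theta+C_1.
\]
Hence $\Theta>\Vol(W)$ by \eqref{eq:choice}. Since $m\ge a$, we also have $\Theta>b$ for large $a$.
Therefore $\Theta=\Vol(W)+b$. The proposition follows from \eqref{eq:choice}, \eqref{eq:upper} and \eqref{eq:lower}.
\end{proof}

\subsection{The two ends}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Given $\varepsilon>0$, fix $a$ as in Proposition~\ref{prop:middle}. We have
\[
V(X,\psi^nY)=\vol(r_-,\Psi_0)+\vol(\Psi_0,\Psi_m)+\vol(\Psi_m,r_+),
\]
where $r_\pm$ are the retractions for $\rho=\rho_{a,n-a}$.

Let $n\to\infty$. By Theorem~\ref{thm:double}(2), the representations $\rho$ converge, and the Riemann maps on the side of $\psi^{-a}X$ converge to a univalent map $w$.
Neither limit depends on $Y$.
By Carath\'eodory's kernel theorem, the image of $w$ is a complementary component of every Hausdorff limit of the complements of these domains.
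Hence (R1) shows that $r_-$ converges pointwise to a map determined by $w$.
The maps $\Psi_0=\Phi_0^\rho$ also converge.
Both sequences are uniformly Lipschitz: the first by (R2), and the second because it is standard in the cusps.
By Lemma~\ref{lem:cont}, $\vol(r_-,\Psi_0)$ converges to a number $c_-^a(X)$ that is independent of $Y$.

After changing the marking by $\psi^{-m}$, the same argument applies to $\rho'=\rho_{n-a,a}$.
It shows that $\vol(\Psi_m,r_+)$ converges to a number $c_+^a(Y)$ that is independent of $X$.

The middle term tends to infinity in absolute value. Since $V\ge0$, it is eventually positive.
Proposition~\ref{prop:middle} therefore yields
\[
\limsup_{n\to\infty}\bigl|V(X,\psi^nY)-nv_\psi-\bigl(c_-^a(X)+c_+^a(Y)-2av_\psi\bigr)\bigr|\le\varepsilon.
\]
As $\varepsilon$ is arbitrary, $V(X,\psi^nY)-nv_\psi$ converges to a number $c(X,Y)$, and
\[
c(X,Y)=\lim_{a\to\infty}\bigl(c_-^a(X)+c_+^a(Y)-2av_\psi\bigr).
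\]
This formula implies $c(X,Y)=c(X,X_0)+c(X_0,Y)-c(X_0,X_0)$.
We may thus take $c_-(X):=c(X,X_0)$ and $c_+(Y):=c(X_0,Y)-c(X_0,X_0)$.
\end{proof}

\section{Geometric Application: Translation Distances}

Because our bounds are uniform in $\psi$, they carry information even for $n=1$.
A single quasi-Fuchsian manifold determines the volume of the mapping torus up to an error that depends only on $S$.

\begin{coro}
For every $\psi\in\mcg(S)$,
\[
\Vol(M_\psi)-75|\chi(S)|\le\inf_{X\in\T(S)}V(X,\psi X)\le\Vol(M_\psi)+99|\chi(S)|.
\]
\end{coro}

\begin{proof}
By Theorem~\ref{thm:triangle}, $V(X,\psi^nX)\le nV(X,\psi X)+75(n+1)|\chi(S)|$.
Divide by $n$ and use Theorem~\ref{thm:main} to obtain the first inequality.
The second follows from Propositions~\ref{prop:pA} and~\ref{prop:reducible} with $n=1$.
\end{proof}

For closed $S$, Masai \cite{Mas25} introduced
\[
d_C(X,Y):=\sup_{Z\in\T(S)}\bigl(V(X,Z)-V(Y,Z)\bigr),
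\]
and proved that the stable translation length of a pseudo-Anosov map $\psi$ for $d_C$ is $\Vol(M_\psi)$. We can now remove both restrictions.

\begin{coro}
For every $S$, we have $V\le d_C\le V+225|\chi(S)|$. Consequently, for every $\psi\in\mcg(S)$ and $X\in\T(S)$,
\[
d_C(X,\psi^nX)=n\Vol(M_\psi)+O(1).
\]
\end{coro}

\begin{proof}
Taking $Z=Y$ gives $V\le d_C$. The other inequality is Theorem~\ref{thm:triangle} with $p=2$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{rmk}
We have not tried to optimize the constants. The proof of Theorem~\ref{thm:limit} gives no rate of convergence, and we make no claim about convergence of the error for reducible classes.
\end{rmk}

\appendix
\section{Construction of the collars}\label{app:collar}

We first construct the maps $\Phi^\rho$ by the usual Ehresmann--Thurston argument.
Cover $S$ by finitely many open sets $O_i$, each of which is a relatively compact disk or a cusp neighborhood, with one neighborhood for each cusp.
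Let $(\chi_i)$ be a subordinate partition of unity, and choose a component $\widetilde O_i$ of the preimage of each $O_i$.

For a disk, set $\alpha_i(\rho):=1$.
For a cusp, let $\gamma_i$ generate the stabilizer of $\widetilde O_i$. Choose $\alpha_i(\rho)\in\PSL$, continuous in $\rho$ near $\rho_\infty$, such that
\[
\alpha_i(\rho_\infty)=1,\qquad\rho(\gamma_i)=\alpha_i(\rho)\rho_\infty(\gamma_i)\alpha_i(\rho)^{-1}.
\]
This is possible because the parabolic elements form a single conjugacy class.
Let $\Phi_i^\rho$ be the $\rho$-equivariant extension of the restriction of $\alpha_i(\rho)\Phi$ to $\widetilde O_i\times\R$.
In the hyperboloid model of $\HH^3$, define $\Phi^\rho$ by rescaling the sum $\sum_i\chi_i\Phi_i^\rho$ so that it lies on the hyperboloid.
These maps have all the required properties, since only one $\chi_i$ is nonzero far out in each cusp.

\begin{proof}[Proof of Lemma~\ref{lem:collar}]
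We identify the second collar with $S\times[-L,0]$ by $T^{-m}$, so that both collars are fixed manifolds.
Outside a fixed compact set, $G_\Psi=g$.
On that compact set, $\Phi^\rho$ and $\Phi^{\rho'}$ tend to $\Phi$ in the $C^1$ topology as $a\to\infty$.
Since $T$ and $\alpha$ preserve orientation, this proves (1).

Next we show that $\Psi$ induces an embedding $S\times I\to Q$.
Suppose that this fails along sequences $a_k\to\infty$ and $n_k\ge3a_k$, and let $z_k\ne z_k'$ be points with the same image.
The corresponding representations $\rho_k$ and $\rho'_k$ converge strongly to $\rho_\infty$, and $m_k\to\infty$.
Strong convergence has the following consequence, which holds equally for $\rho_k'$.
\begin{itemize}
\item[$(*)$] If $\gamma_k\in\Gamma$ and $\rho_k(\gamma_k)$ is bounded in $\PSL$, then $\gamma_k$ takes only finitely many values.
\end{itemize}
Indeed, any convergent subsequence has a limit of the form $\rho_\infty(\gamma)$. Then $\rho_k(\gamma^{-1}\gamma_k)\to1$, and J{\o}rgensen's inequality forces $\gamma_k=\gamma$ eventually.

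By $(*)$, the injectivity radius is uniformly bounded below on the image of a compact subset of either collar.
Far out in the cusps, it is uniformly small.
So, after passing to a subsequence, either both $z_k$ and $z'_k$ stay in a compact set, or both leave every compact set.
In the second case, the Margulis lemma shows that the two cusp regions are mapped into the same cusp of $Q$.
By \eqref{eq:cusp}, both are parametrized by unit speed geodesic rays going straight out of that cusp.
Slide $z_k$ and $z'_k$ back along these rays until one of them reaches the boundary of the fixed cusp neighborhood.
They remain distinct and still have the same image. Hence we may assume that we are in the first case.

Suppose that the two points lie in the same collar. By $(*)$, they have bounded lifts with the same image under $\Phi^{\rho_k}$, or under $\Phi^{\rho'_k}$.
This contradicts local $C^1$ convergence to the diffeomorphism $\Phi$.

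Suppose instead that $z_k$ lies in the first collar and $z'_k$ in the second. Fix a nontrivial non-peripheral element $\gamma\in\Gamma$.
A loop of bounded length at $z'_k$ represents the conjugacy class of $\gamma$ in the marking $\rho_k'$.
It represents the class of $\psi_*^{m_k}(\gamma)$ in the marking $\rho_k$, and its image passes through the image of $z_k$.
By $(*)$, these classes are finite in number.
This is impossible, since a pseudo-Anosov map has no periodic non-peripheral conjugacy class other than the trivial one.

Thus the surfaces $\Psi_t(S)$, for $t\in I$, are disjoint and properly embedded.
Each of them carries $\pi_1(Q)$, and hence separates $Q$.
If $S$ is closed, each side contains an end of $Q$. If $S$ has a puncture, each side contains half of a rank one cusp.
In both cases the two sides have infinite volume, and (2) follows from Lemma~\ref{lem:cobound}(2).
\end{proof}

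\begin{thebibliography}{CHMR17}

\bibitem[BB16]{BB16} J.~Brock and K.~Bromberg, \emph{Inflexibility, Weil--Petersson distance, and volumes of fibered 3-manifolds}, Math. Res. Lett. \textbf{23} (2016), 649--674.

\bibitem[BCG95]{BCG95} G.~Besson, G.~Courtois and S.~Gallot, \emph{Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative}, Geom. Funct. Anal. \textbf{5} (1995), 731--799.

\bibitem[BCM12]{BCM12} J.~Brock, R.~Canary and Y.~Minsky, \emph{The classification of Kleinian surface groups, II: The ending lamination conjecture}, Ann. of Math. \textbf{176} (2012), 1--149.

\bibitem[Bro03a]{Bro03a} J.~Brock, \emph{The Weil--Petersson metric and volumes of 3-dimensional hyperbolic convex cores}, J. Amer. Math. Soc. \textbf{16} (2003), 495--535.

\bibitem[Bro03b]{Bro03b} J.~Brock, \emph{Weil--Petersson translation distance and volumes of mapping tori}, Comm. Anal. Geom. \textbf{11} (2003), 987--999.

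\bibitem[CHMR17]{CHMR17} P.~Collin, L.~Hauswirth, L.~Mazet and H.~Rosenberg, \emph{Minimal surfaces in finite volume noncompact hyperbolic 3-manifolds}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1405.1324.

\bibitem[DE86]{DE86} A.~Douady and C.~Earle, \emph{Conformally natural extension of homeomorphisms of the circle}, Acta Math. \textbf{157} (1986), 23--48.

\bibitem[EM87]{EM87} D.~B.~A. Epstein and A.~Marden, \emph{Convex hulls in hyperbolic space, a theorem of Sullivan, and measured pleated surfaces}, London Math. Soc. Lecture Note Ser. \textbf{111} (1987), 113--253.

\bibitem[EMM04]{EMM04} D.~B.~A. Epstein, A.~Marden and V.~Markovic, \emph{Quasiconformal homeomorphisms and the convex hull boundary}, Ann. of Math. \textbf{159} (2004), 305--336.

\bibitem[FHS83]{FHS83} M.~Freedman, J.~Hass and P.~Scott, \emph{Least area incompressible surfaces in 3-manifolds}, Invent. Math. \textbf{71} (1983), 609--642.

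\bibitem[FM12]{FM12} B.~Farb and D.~Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[KM18]{KM18} S.~Kojima and G.~McShane, \emph{Normalized entropy versus volume for pseudo-Anosovs}, Geom. Topol. \textbf{22} (2018), 2403--2426.

\bibitem[Mas25]{Mas25} H.~Masai, \emph{A horofunction counterpart to Teichm\"uller distance}, arXiv:2512.23249.

\bibitem[McM96]{McM96} C.~McMullen, \emph{Renormalization and 3-manifolds which fiber over the circle}, Ann. of Math. Stud. \textbf{142}, Princeton University Press, 1996.

\bibitem[MM26a]{MM26a} H.~Masai and R.~Matsuda, \emph{On the asymptotics of convex core volumes of once-punctured torus groups}, arXiv:2607.25319.

\bibitem[MM26b]{MM26b} H.~Masai and R.~Matsuda, \emph{Numerical analysis on one-dimensional Teichm\"uller spaces via renormalized volume}, arXiv:2612.08535.

\bibitem[Rub87]{Rub87} D.~Ruberman, \emph{Mutation and volumes of knots in $S^3$}, Invent. Math. \textbf{90} (1987), 189--215.

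\bibitem[Son22]{Son22} A.~Song, \emph{Spherical volume and spherical Plateau problem}, arXiv:2202.10636.

\bibitem[Sto07]{Sto07} P.~Storm, \emph{Hyperbolic convex cores and simplicial volume}, Duke Math. J. \textbf{140} (2007), 281--319.

\bibitem[SY79]{SY79} R.~Schoen and S.-T. Yau, \emph{Existence of incompressible minimal surfaces and the topology of three dimensional manifolds with non-negative scalar curvature}, Ann. of Math. \textbf{110} (1979), 127--142.

\bibitem[Thu98]{Thu98} W.~Thurston, \emph{Hyperbolic structures on 3-manifolds, II: Surface groups and 3-manifolds which fiber over the circle}, arXiv:math/9801045.

\bibitem[Via21]{Via21} G.~Viaggi, \emph{Volumes of random 3-manifolds}, J. Topol. \textbf{14} (2021); arXiv:1905.04935.

\bibitem[Wol90]{Wol90} S.~Wolpert, \emph{The hyperbolic metric and the geometry of the universal curve}, J. Differential Geom. \textbf{31} (1990), 417--472.

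\end{thebibliography}
\end{document}
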